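\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\relcay}{\Gamma(G,X\cup\mathcal{H})}

\title{Structure of quasiconvex virtual joins via fine graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(Q\) and \(R\) be relatively quasiconvex subgroups of a relatively hyperbolic group \(G\).
Under separability assumptions on \(G\), Mineh described the maximal parabolic subgroups of \(\langle Q',R'\rangle\) for many pairs of finite index subgroups \(Q'\leqslant_f Q\) and \(R'\leqslant_f R\).
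We give a short proof of this theorem: we glue together translates of two subgraphs of a fine hyperbolic graph, and check on short circuits that the result embeds.
The same argument proves the theorem of Minasyan and Mineh that these joins are relatively quasiconvex.
We also correct a clause of the original statement concerning the choice of conjugator.
\end{abstract}

\maketitle

\section{Introduction}

Relatively hyperbolic groups, introduced by Gromov \cite{Gromov}, are negatively curved outside the cosets of a collection of \emph{peripheral subgroups}.
Their geometrically well-behaved subgroups are the \emph{relatively quasiconvex} ones.
Such a subgroup is again relatively hyperbolic, and its peripheral structure is given by its infinite intersections with the \emph{maximal parabolic subgroups}, the conjugates of the peripheral subgroups \cite{Hruska}.

Two relatively quasiconvex subgroups need not generate a relatively quasiconvex subgroup.
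Minasyan and Mineh showed that this can be repaired by passing to finite index, provided that the ambient group is \emph{QCERF}: all of its finitely generated relatively quasiconvex subgroups are separable.

\begin{theorem}[{\cite[Theorem 1.2]{MinMin}}]
\label{thm:qc}
Let \(Q\) and \(R\) be finitely generated relatively quasiconvex subgroups of a finitely generated QCERF relatively hyperbolic group \(G\) whose peripheral subgroups are double coset separable.
Then \(\langle Q',R'\rangle\) is relatively quasiconvex for some \(Q'\leqslant_f Q\) and \(R'\leqslant_f R\).
\end{theorem}

There is a good deal of freedom in the choice of \(Q'\) and \(R'\).
Write \(S=Q\cap R\).
Following \cite{Mineh}, we say that a property holds for \emph{a family of pairs as in} (E) if the following is true.
\begin{itemize}
\item[(E)] One can choose \(L\) with \(S\leqslant L\leqslant_f G\), and then, given any \(L'\) with \(S\leqslant L'\leqslant_f L\), choose \(M\) with \(Q\cap L'\leqslant M\leqslant_f L'\), so that the pair \(Q'=Q\cap M'\), \(R'=R\cap M'\) has the property whenever \(Q\cap L'\leqslant M'\leqslant_f M\).
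\end{itemize}
Mineh determined the peripheral structure of the resulting joins.

\begin{theorem}[{\cite[Theorem 1.2]{Mineh}}]
\label{thm:join}
In the setting of Theorem~\ref{thm:qc}, the following holds for a family of pairs as in \textup{(E)}.
Every maximal parabolic subgroup \(P\) having infinite intersection with \(\langle Q',R'\rangle\) can be written as \(P=uKu^{-1}\), with \(u\in\langle Q',R'\rangle\), in such a way that
\[
\langle Q',R'\rangle\cap P=u\langle Q'\cap K,R'\cap K\rangle u^{-1}.
\]
\end{theorem}

The subgroups \(Q\) and \(R\) are \emph{almost compatible at} a maximal parabolic subgroup \(P\) if \(S\cap P\) has finite index in at least one of \(Q\cap P\) and \(R\cap P\).
They have \emph{almost compatible parabolics} if this is so for all \(P\).
The purpose of this paper is to give a short proof of the following more precise result, which contains both theorems above.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Mineh}}]
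\label{thm:main}
Let \(Q\) and \(R\) be finitely generated relatively quasiconvex subgroups of a finitely generated QCERF relatively hyperbolic group \(G\).
Assume that \(Q\) and \(R\) have almost compatible parabolics, or that the peripheral subgroups are double coset separable.
Then there is a finite set \(\mathcal K\) of maximal parabolic subgroups such that the following holds for a family of pairs as in \textup{(E)}.

The join \(J=\langle Q',R'\rangle\) is relatively quasiconvex.
If \(P\) is a maximal parabolic subgroup and \(J\cap P\) is infinite, then for some \(u\in J\) one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(J\cap P=uQ'u^{-1}\cap P\);
\item \(J\cap P=uR'u^{-1}\cap P\);
\item \(J\cap P=u\langle Q'\cap K,R'\cap K\rangle u^{-1}\), where \(K=u^{-1}Pu\) belongs to \(\mathcal K\) and \(Q'\), \(R'\) are not almost compatible at \(K\).
\end{enumerate}

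Moreover, if \(Q'\cap P\) (respectively, \(R'\cap P\)) is infinite, then \(u\) can be chosen in \(Q'\) (respectively, in \(R'\)).
In cases \textup{(i)} and \textup{(ii)} one can then take \(u=1\), except in the following situation and the one obtained from it by exchanging \(Q'\) and \(R'\):
\begin{itemize}
\item[\textup{(\(*\))}] \(Q'\cap P\) is infinite, \(R'\cap P\) is finite, and \(Q'\cap K\) is a subgroup of infinite index in \(R'\cap K\), where \(K=u^{-1}Pu\) and \(u\in Q'\).
\end{itemize}
\end{theorem}

In particular, one can take \(u=1\) in (i) when \(Q'\cap P\) is infinite, and in (ii) when \(R'\cap P\) is infinite.
The last sentence of \cite[Theorem 1.3]{Mineh}, read literally, allows \(u=1\) in both cases as soon as either intersection is infinite, and so omits the exception (\(*\)).
This is the only respect in which that statement claims more than ours, and the exception is necessary.
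In situation (\(*\)) the group \(J\cap P\) contains \(u(R'\cap K)u^{-1}\), which properly contains \(Q'\cap P\), so neither (i) nor (ii) holds with trivial conjugator.
Example~\ref{ex:exception} shows that this can happen for every choice of \(Q'\) and \(R'\).

To our knowledge, the only previous proof of the structure theorem is Mineh's.
It builds on the minimal path representatives, metric conditions and shortcutting procedure of \cite{MinMin}, and extends them to paths representing parabolic elements.
We use none of this, and no combination theorem or double coset separability theorem for \(G\).
The only results we import are the standard facts in Proposition~\ref{prop:standard} and Lemma~\ref{lem:local}.

The idea is as follows.
The groups \(Q\) and \(R\) act cocompactly on subgraphs \(Y\) and \(Z\) of a fine hyperbolic graph \(\Gamma\).
We glue copies of \(Y\) and \(Z\) into a graph \(T\) on which \(J\) acts with exactly the vertex stabilisers that the theorem predicts.
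It remains to see that the natural map \(T\to\Gamma\) is a bi-Lipschitz embedding.
By hyperbolicity this is a local question, and a minimal local counterexample gives a short circuit in \(\Gamma\).
By fineness, such circuits are ruled out by excluding finitely many double cosets, and this is where separability is used.

Several ingredients have precedents.
The description of relative quasiconvexity by subgraphs of fine graphs is due to Mart\'{\i}nez-Pedroza and Wise \cite{MPW}.
Combination theorems proved by gluing cores or by local-to-global arguments go back at least to Gitik \cite{Gitik} and Baker and Cooper \cite{BC}; for relatively hyperbolic groups see \cite{MP,MPS} and the carrier graphs of Weidmann and Weller \cite{WW}.
Our conditions (G1)--(G3) are counterparts of conditions (C2), (C3) and (C5) of \cite{MinMin}, and we choose \(R'\) after \(Q'\) for the same reason as is done there.
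The device in Proposition~\ref{prop:control}, of enlarging a subgroup by a deep finite index subgroup of a parabolic before applying QCERF, comes from \cite{MMP,MinMin}.

Section~\ref{sec:prelim} sets up the graph \(\Gamma\) and its subgraphs.
Section~\ref{sec:gluing} contains the gluing argument.
We apply it twice: in Section~\ref{sec:control} with \(Z\) a single vertex, to obtain the separability statement we need, and in Section~\ref{sec:proofs} to prove the main results.

\section{Preliminaries}
\label{sec:prelim}

Here we fix notation, state the results that we quote, and derive some elementary consequences.

\subsection{Notation and terminology}

The notation \(A\leqslant_f G\) means that \(A\) is a subgroup of finite index, and \(A\lhd_f G\) that it is also normal.
If \(G\) acts on a graph, \(A\leqslant G\) and \(v\) is a vertex, then \(A_v\) is the stabiliser of \(v\) in \(A\).

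Graphs are simplicial, edges have length \(1\), and paths are edge paths.
A path \(p\) has length \(\ell(p)\) and endpoints \(p_-\) and \(p_+\).
A \emph{circuit} is an embedded cycle, and a graph is \emph{fine} if each edge lies on only finitely many circuits of any given length \cite{Bowditch}.
For a subgraph \(Y\), we write \(v\in Y\) if \(v\) is a vertex of \(Y\), and denote by \(Y(v)\) the set of edges of \(Y\) at \(v\).

Let \(\Gamma\) be a connected graph with path metric \(d\), and let \(\lambda\geq1\).
A path is a \emph{\(\lambda\)-quasigeodesic} if each of its subpaths \(\alpha\) satisfies \(\ell(\alpha)\leq\lambda d(\alpha_-,\alpha_+)\).
Such a path is embedded.
A nonempty connected subgraph \(Y\) is \emph{\(\lambda\)-undistorted} if its own path metric satisfies \(d_Y\leq\lambda d\) on vertices, and \emph{undistorted} if this holds for some \(\lambda\).

\begin{lemma}[{\cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}}]
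\label{lem:local}
Let \(\Gamma\) be a hyperbolic graph and \(\lambda\geq1\).
There are \(k,\mu\geq1\) such that \(\ell(p)\leq\mu d(p_-,p_+)\) for every path \(p\) whose subpaths of length at most \(k\) are \(\lambda\)-quasigeodesics.
\end{lemma}

The usual conclusion is \(\ell(p)\leq\lambda'd(p_-,p_+)+c\).
Increasing \(k\) so that \(k\geq c\) rules out nontrivial closed paths, and then \(\mu=\lambda'+c\) will do.

\subsection{Relatively hyperbolic groups}

Throughout, \(G\) is a finitely generated group, hyperbolic relative to a finite collection of subgroups \(\{H_\nu\}\) in the sense of \cite{Osin}.
Fix a finite symmetric generating set \(X\not\ni1\), large enough for the conventions of \cite[Chapter 3]{Osin}.
Let \(d_X\) be the word metric and \(\Omega_\rho\) the ball of radius \(\rho\) about \(1\) in this metric.
Put \(\mathcal H=\bigsqcup_\nu(H_\nu\setminus\{1\})\).
A subgroup \(Q\) is \emph{relatively quasiconvex} if, for some \(\varepsilon\geq0\), the vertices of all geodesics of the Cayley graph \(\relcay\) with endpoints in \(Q\) lie in \(Q\Omega_\varepsilon\).
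This does not depend on \(X\) \cite[Proposition 4.10]{Osin}.

From now on \(\Gamma\) is the following version of the coned-off Cayley graph.
It has a \emph{group vertex} for each element of \(G\), a vertex for each left coset of each \(H_\nu\), and a vertex for each unordered pair \(\{g,gx\}\) with \(g\in G\) and \(x\in X\).
Each coset and each pair is joined by an edge to each of its elements.
Thus every edge has exactly one group vertex, \(G\) acts freely on the edges, and group vertices have finite valence.
Every maximal parabolic subgroup is a vertex stabiliser, and every infinite vertex stabiliser is a maximal parabolic subgroup.

An embedded path in \(\Gamma\) between group vertices corresponds to a path of half the length in \(\relcay\), and geodesics correspond to geodesics.
Since no coset vertex is visited twice, each \(\mathcal H\)-component of the latter path is a single isolated edge, in the terminology of \cite{Osin}.
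The same applies to circuits.
With this translation, the facts we need read as follows.

\begin{proposition}
\label{prop:standard}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph \(\Gamma\) is hyperbolic and fine.
\item For \(\lambda\geq1\) and \(\rho\geq0\) there is \(\kappa(\lambda,\rho)\) with the following property.
If \(\alpha\) and \(\beta\) are \(\lambda\)-quasigeodesics with endpoints in \(G\), and \(d_X(\alpha_-,\beta_-)\leq\rho\) and \(d_X(\alpha_+,\beta_+)\leq\rho\), then each group vertex of \(\alpha\) is within \(d_X\)-distance \(\kappa(\lambda,\rho)\) of a group vertex of \(\beta\).
\item There is \(\sigma\geq0\) such that, in any geodesic triangle with corners in \(G\), each group vertex of one side is within \(d_X\)-distance \(\sigma\) of a group vertex of one of the other two.
\item If \(A\leqslant G\) is finitely generated and relatively quasiconvex (for instance, if \(A=G\)), then \(A_v\) is finitely generated for every vertex \(v\).
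\end{enumerate}
\end{proposition}

Hyperbolicity is \cite[Corollary 2.54]{Osin}.
Fineness holds because \cite[Proposition 3.2]{OsinFilling} bounds the \(d_X\)-length of an isolated component of a cycle in terms of the length of the cycle.
Parts (b) and (c) are \cite[Proposition 3.15 and Theorem 3.26]{Osin}, and (d) combines \cite[Theorem 9.1]{Hruska} with \cite[Theorem 1.1]{Osin}.

\begin{definition}
Two edges of \(\Gamma\) are \emph{\(n\)-close} if they are equal or lie on a common circuit of length at most \(n\).
Two subgraphs, or sets of edges, are \emph{\(n\)-close} if some edge of one is \(n\)-close to some edge of the other.
\end{definition}

\begin{lemma}
\label{lem:finite}
Let \(A,B\leqslant G\) act with finitely many orbits on sets of edges \(\mathcal E\) and \(\mathcal F\) respectively.
Then \(\{g\in G\mid g\mathcal F\text{ is \(n\)-close to }\mathcal E\}\) is a finite union of double cosets \(AgB\).
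\end{lemma}

\begin{proof}
The set is a union of such double cosets.
Each of them contains an element \(g\) for which \(ge'\) is \(n\)-close to \(e\), where \(e\) and \(e'\) belong to fixed finite sets of orbit representatives.
By fineness there are finitely many possibilities for \(ge'\), and \(G\) acts freely on edges.
\end{proof}

The next two lemmas relate quasiconvex subgroups to undistorted subgraphs; compare \cite{MPW}.
For \(A\leqslant G\), let \(\Gamma_\rho(A)\) be the union of the edges whose group vertex lies in \(A\Omega_\rho\).
The group \(A\) acts on it with finitely many orbits of edges, and any given vertex lies in \(\Gamma_\rho(A)\) once \(\rho\) is large.

\begin{lemma}
\label{lem:cores}
Let \(Q\) and \(R\) be relatively quasiconvex, and let \(\rho\) be sufficiently large.
Then \(Y=\Gamma_\rho(Q)\), \(Z=\Gamma_\rho(R)\) and \(Y\cup Z\) are undistorted, and \(Q\cap R\) has finitely many orbits on the set \(W\) of common vertices of \(Y\) and \(Z\).
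\end{lemma}

\begin{proof}
Let \(\varepsilon\) be a quasiconvexity constant for \(Q\) and \(R\), take an integer \(\rho\geq\varepsilon+\sigma\), and put \(U=Y\cup Z\).
A geodesic between two points of \(Q\cup R\) is a side of a triangle with third corner \(1\).
By Proposition~\ref{prop:standard}(c) its group vertices lie in \((Q\cup R)\Omega_\rho\), so it is contained in \(U\).
Every vertex of \(U\) is joined to \(Q\cup R\) by a path in \(U\) of length at most \(2\rho+1\).
Hence \(d_U\leq d+4(2\rho+1)\), and so \(d_U\leq(8\rho+5)d\) on vertices.
The same argument with \(Q=R\) deals with \(Y\) and \(Z\).

Put \(\tau=\max\{\rho,\kappa(3,\rho)+\varepsilon\}\).
The group vertices in \(W\) lie in \(Q\Omega_\tau\cap R\Omega_\tau\).
Let \(w\in W\) be any other vertex, and let \(x\) be the penultimate vertex of a geodesic \(\gamma\) from \(1\) to \(w\).
The vertex \(w\) has a neighbour \(y\in Q\Omega_\rho\).
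If \(y\neq x\), then \(\gamma\) followed by the edge to \(y\) is a \(3\)-quasigeodesic, and we compare it, using Proposition~\ref{prop:standard}(b), with a geodesic from \(1\) to a point of \(Q\) within \(d_X\)-distance \(\rho\) of \(y\).
In either case \(x\in Q\Omega_\tau\), and likewise \(x\in R\Omega_\tau\).

Thus every vertex of \(W\) is equal or adjacent to a point of \(Q\Omega_\tau\cap R\Omega_\tau\).
This set is a finite union of sets \(Qa\cap Rb\), each of which is empty or a single \((Q\cap R)\)-orbit.
As group vertices have finite valence, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:invariant}
Suppose that \(A\leqslant G\) preserves a \(\lambda\)-undistorted subgraph \(\Delta\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every vertex \(v\) of \(\Gamma\) with \(A_v\) infinite lies in \(\Delta\).
\item If \(1\in\Delta\) and \(\Delta\) has finitely many \(A\)-orbits of edges, then \(A\) is relatively quasiconvex.
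\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that \(v\notin\Delta\).
Let \(\gamma\) be a geodesic from \(v\) to a vertex \(o\in\Delta\), with length \(m\) and first edge \(e\).
For \(a\in A_v\), there is a path in \(\Delta\) from \(o\) to \(ao\) of length at most \(2\lambda m\).
Together with \(\gamma\) and \(a\gamma\) it forms a closed path that passes through \(v\) only once, along the edges \(e\) and \(ae\).
Therefore \(ae\) is \(2(\lambda+1)m\)-close to \(e\), and \(A_v\) is finite by fineness.

(b) The group vertices of \(\Delta\) lie in \(A\Omega_\tau\) for some \(\tau\), and any two points of \(A\) are joined by a \(\lambda\)-quasigeodesic in \(\Delta\).
Now apply Proposition~\ref{prop:standard}(b).
\end{proof}

In particular, finite index subgroups of relatively quasiconvex subgroups are relatively quasiconvex.

\subsection{Profinite topology}

A subset \(\Theta\) of a group \(K\) is \emph{separable} if it is closed in the profinite topology.
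Equivalently, for each finite set \(F\subseteq K\setminus\Theta\) there is \(N\lhd_f K\) with \(F\cap\Theta N=\emptyset\).
If \(\Theta\) is a subgroup, then \(\Theta N\) is a finite index subgroup that contains \(\Theta\) and misses \(F\).
The group \(K\) is \emph{double coset separable} if \(AB\) is separable for all finitely generated \(A,B\leqslant K\).

\begin{lemma}
\label{lem:scott}
Let \(A\leqslant G\) be a separable subgroup acting on a subgraph \(Y\) with finitely many orbits of edges, and let \(n\geq1\).
There is \(M\leqslant_f G\) containing \(A\) such that every \(g\in M\) with \(gY\) \(n\)-close to \(Y\) belongs to \(A\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, the elements \(g\in G\) with \(gY\) \(n\)-close to \(Y\) form finitely many double cosets \(AgA\).
Choose \(M\geqslant A\) missing a representative of each of these other than \(A\) itself.
\end{proof}

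\section{Gluing undistorted subgraphs}
\label{sec:gluing}

This section contains the geometric part of the proof.
It makes no use of separability.

\begin{convention}
\label{conv:gluing}
In this section \(Y\) and \(Z\) are subgraphs of \(\Gamma\) such that \(U=Y\cup Z\) is \(\lambda\)-undistorted and the set \(W\) of their common vertices is nonempty.
We take \(k\) and \(\mu\) from Lemma~\ref{lem:local} and put \(n=2k\), so that \(n\) depends only on \(Y\) and \(Z\).
Further, \(Q'\) and \(R'\) are subgroups of \(G\) preserving \(Y\) and \(Z\) respectively.
We write \(J=\langle Q',R'\rangle\), and \(D_w=\langle Q'_w,R'_w\rangle\) for \(w\in W\).
\end{convention}

\begin{proposition}
\label{prop:gluing}
Suppose that the following conditions hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item If \(j\in J\) and \(jY\) is \(n\)-close to \(Y\), then \(j\in Q'\). If \(j\in J\) and \(jZ\) is \(n\)-close to \(Z\), then \(j\in R'\).
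\item \(Q'w\cap W=R'w\cap W=(Q'\cap R')w\) for all \(w\in W\).
\item If \(w\in W\), \(h\in D_w\) and \(hZ(w)\) is \(n\)-close to \(Y(w)\), then \(h\in Q'R'\).
\end{enumerate}
Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item the subgraph \(JU\) is undistorted;
\item \(J_y=Q'_y\) for \(y\in Y\setminus Q'W\), and \(J_z=R'_z\) for \(z\in Z\setminus R'W\);
\item \(J_w=D_w\) and \(Jw\cap Y=Q'w\) for \(w\in W\).
\end{enumerate}
\end{proposition}

Assume (G1)--(G3) for the rest of the section.
We construct a graph \(T\) from one copy of \(U\) for each element of \(J\).
Its vertices are the classes \([j,x]\) of pairs with \(j\in J\) and \(x\in U\), under the equivalence relation generated by
\[
(jq,y)\sim(j,qy)\quad(q\in Q',\ y\in Y),\qquad (jr,z)\sim(j,rz)\quad(r\in R',\ z\in Z).
\]
We join \([j,x]\) to \([j,x']\) whenever \(\{x,x'\}\) is an edge of \(U\).
The group \(J\) acts on \(T\) by left multiplication, and \(\varphi[j,x]=jx\) defines an equivariant map \(\varphi\colon T\to\Gamma\) that sends edges to edges and has image \(JU\).

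Write \([j,U]\), \([j,Y]\) and \([j,Z]\) for the copies of \(U\), \(Y\) and \(Z\) in \(T\) indexed by \(j\).
The copy \([j,Y]\) depends only on \(jQ'\), and \([j,Z]\) only on \(jR'\).
Since \(U\) is connected and \(Q'\cup R'\) generates \(J\), the graph \(T\) is connected.

We first work out which vertices have been identified.

\begin{lemma}
\label{lem:identify}
Suppose that \([g,x]=[1,x']\), so that \(x'=gx\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(x\in Y\setminus Q'W\) then \(g\in Q'\), and if \(x\in Z\setminus R'W\) then \(g\in R'\).
\item Let \(x\in W\). If \(x'\in Y\) then \(g\in Q'D_x\), and if \(x'\in Z\) then \(g\in R'D_x\).
\end{enumerate}
\end{lemma}

\begin{proof}
By definition of the equivalence relation, \(g=g_m\cdots g_1\), where each step either applies an element \(g_i\in Q'\) to a vertex \(g_{i-1}\cdots g_1x\) of \(Y\), or applies an element \(g_i\in R'\) to such a vertex of \(Z\).
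The set \(Y\setminus Q'W\) is \(Q'\)-invariant and misses \(Z\), so from a vertex in it only steps of the first kind are possible.
This and the symmetric statement give (a).

For (b) we induct on \(m\), the case \(m=0\) being trivial.
By symmetry, suppose that the last step is of the first kind.
Then \(x'\in Y\), and by induction \(g_{m-1}\cdots g_1\in Q'D_x\).
Hence \(g=qh\) with \(q\in Q'\) and \(h\in D_x\).
If also \(x'\in Z\), then \(x'=qx\in W\), so by (G2) we have \(qx=sx\) for some \(s\in Q'\cap R'\).
Thus \(q\in sQ'_x\), and \(g\in sD_x\subseteq R'D_x\).
\end{proof}

\begin{lemma}
\label{lem:onecopy}
Let \(p\) be a path in \(T\) such that any two edges of \(\varphi(p)\) are \(n\)-close.
Then \(p\) lies in a single copy \([j,U]\).
\end{lemma}

\begin{proof}
If \(p\) has an edge in \([j,Y]\) and an edge in \([j',Y]\), then \(j^{-1}j'Y\) is \(n\)-close to \(Y\), so these two copies coincide by (G1).
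The same goes for \(Z\).
Hence \(p\subseteq[j_1,Y]\cup[j_2,Z]\) for some \(j_1,j_2\in J\).

We may assume that \(p\) has two consecutive edges, one in \([j_1,Y]\) and the other in \([j_2,Z]\), since otherwise it lies in one of these copies.
Let \([j_1,y]=[j_2,z]\) be their common vertex, with \(y\in Y\) and \(z\in Z\).
Then \(y\in Q'W\), as otherwise Lemma~\ref{lem:identify}(a) would put \(z\) in \(Y\setminus Q'W\).
After changing \(j_1\) within \(j_1Q'\) and translating \(p\), we may therefore suppose that \(j_1=1\) and \(y=w\in W\).
Now \([j_2^{-1},w]=[1,z]\), so \(j_2\in D_wR'\) by Lemma~\ref{lem:identify}(b).
Changing \(j_2\) within \(j_2R'\), we may suppose that \(j_2=h\in D_w\).

The images of our two edges lie in \(Y(w)\) and \(hZ(w)\), and they are \(n\)-close.
By (G3), \(h\in qR'\) for some \(q\in Q'\).
Then \([1,Y]=[q,Y]\) and \([h,Z]=[q,Z]\), so \(p\subseteq[q,U]\).
\end{proof}

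\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
We claim that, for vertices \(a\) and \(b\) of \(T\),
\begin{equation}
\label{eq:local}
d_T(a,b)\leq k\quad\Longrightarrow\quad d_T(a,b)\leq\lambda\, d(\varphi(a),\varphi(b)).
\end{equation}
Take a counterexample with \(d_T(a,b)\) minimal.
Let \(p\) be a geodesic in \(T\) from \(a\) to \(b\), and let \(\gamma\) be a (possibly trivial) geodesic in \(\Gamma\) from \(\varphi(b)\) to \(\varphi(a)\).
By minimality, \(\varphi\) is injective on every proper subpath of \(p\).
Also, no interior vertex \(c\) of \(p\) maps into \(\gamma\): otherwise we could add the inequalities \eqref{eq:local} for \((a,c)\) and \((c,b)\) to obtain the one for \((a,b)\).

It follows that the closed path \(\varphi(p)\gamma\) is either a circuit or a single edge traversed twice.
Its length is at most \(2k=n\), so Lemma~\ref{lem:onecopy} gives \(a=[j,x]\) and \(b=[j,x']\) for a single \(j\in J\).
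But then
\[
d_T(a,b)\leq d_U(x,x')\leq\lambda\, d(x,x')=\lambda\, d(\varphi(a),\varphi(b)),
\]
a contradiction.
This proves \eqref{eq:local}.

By \eqref{eq:local}, the image of any geodesic of \(T\) satisfies the hypothesis of Lemma~\ref{lem:local}.
Hence \(d_T(a,b)\leq\mu\, d(\varphi(a),\varphi(b))\) for all vertices \(a\) and \(b\).
This proves (a), and shows that \(\varphi\) is injective on vertices.
Consequently \([j,x]=[1,jx]\) whenever \(j\in J\) and both \(x\) and \(jx\) lie in \(U\).
Now (b) follows from Lemma~\ref{lem:identify}(a).
By Lemma~\ref{lem:identify}(b), if \(w\in W\) and \(jw\in Y\) then \(j\in Q'D_w\).
So \(jw\in Q'w\), and if \(jw=w\) then \(j\in Q'_wD_w=D_w\).
This proves (c).
\end{proof}

\section{Controlling parabolic subgroups of finite index subgroups}
\label{sec:control}

Suppose from now on that \(G\) is QCERF.
Separability lets us keep finitely many elements out of a finite index subgroup containing a given quasiconvex subgroup.
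We need to keep out whole cosets of parabolic subgroups, and the simplest case of Proposition~\ref{prop:gluing} allows this.
The combination used in the proof is an instance of \cite[Theorem 1.1]{MP}.

\begin{proposition}
\label{prop:control}
Let \(A\leqslant G\) be finitely generated and relatively quasiconvex, and let \(v\) be a vertex of \(\Gamma\).
Suppose that \(A_v\leqslant C\leqslant_f G_v\), and that \(F\) is a finite set of vertices disjoint from \(Av\).
Then there is \(M\leqslant_f G\) with \(A\leqslant M\), \(M_v\leqslant C\) and \(Mv\cap F=\emptyset\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cores}, for large \(\rho\) the subgraph \(Y=\Gamma_\rho(A)\) is undistorted and contains \(v\) and \(F\).
Let \(Z\) be the single vertex \(v\), and let \(n\) be as in Convention~\ref{conv:gluing}.
Take \(M_0\) from Lemma~\ref{lem:scott} applied to \(A\), \(Y\) and \(n\), and put \(B=C\cap M_0\) and \(J=\langle A,B\rangle\leqslant M_0\).
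Note that \(A_v\leqslant B\leqslant_f G_v\).

We apply Proposition~\ref{prop:gluing} with \(Q'=A\) and \(R'=B\).
The first half of (G1) holds by the choice of \(M_0\).
The second half and (G3) are vacuous because \(Z\) has no edges, and (G2) is trivial because \(W=\{v\}\).
Therefore \(JY\) is undistorted, \(J_v=B\), and \(Jv\cap F\subseteq Av\cap F=\emptyset\).
The group \(J\) is relatively quasiconvex by Lemma~\ref{lem:invariant}(b) and finitely generated by Proposition~\ref{prop:standard}(d), so it is separable.

The elements \(g\in G\) with \(gv\in F\cup\{v\}\) form finitely many cosets \(gB\), of which only \(B\) meets \(J\).
Choose \(M\leqslant_f G\) containing \(J\) and missing a representative of each of the others.
Since \(B\leqslant M\), it misses those cosets entirely, so \(M_v=B\) and \(Mv\cap F=\emptyset\).
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{convention}
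Let \(G\), \(Q\) and \(R\) satisfy the hypotheses of Theorem~\ref{thm:main}, and write \(S=Q\cap R\).
Fix \(Y\), \(Z\) and \(W\) as in Lemma~\ref{lem:cores}; note that \(1\in W\).
Let \(n\) be the constant of Convention~\ref{conv:gluing}, and let \(w_1,\dots,w_m\) represent the \(S\)-orbits in \(W\).
We define \(\mathcal K\) to be the set of those stabilisers \(G_{w_i}\) that are infinite.
\end{convention}

The two alternative hypotheses of the theorem are used only through the next lemma.

\begin{lemma}
\label{lem:doublecoset}
If \(S\leqslant Q'\leqslant_f Q\) and \(w\in W\), then \(Q'_wR_w\) is separable in \(G_w\).
\end{lemma}

\begin{proof}
We may assume that \(G_w\) is infinite, and hence a maximal parabolic subgroup.
The groups \(Q'_w\) and \(R_w\) are finitely generated by Proposition~\ref{prop:standard}(d), which settles the case of double coset separable peripheral subgroups.
If \(Q\) and \(R\) have almost compatible parabolics, then \(Q'_w\cap R_w=S_w\) has finite index in \(Q'_w\) or in \(R_w\).
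So \(Q'_wR_w\) is a finite union of cosets of \(R_w\) or of \(Q'_w\).
These subgroups are separable in \(G_w\) because \(R\) and \(Q'\) are separable in \(G\).
\end{proof}

The next two lemmas provide the subgroups \(L\) and \(M\) of (E).

\begin{lemma}
\label{lem:L}
There is \(L\leqslant_f G\) containing \(S\) with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item If \(g\in L\) and \(gY\) is \(n\)-close to \(Y\), then \(g\in Q\). The same holds for \(Z\) and \(R\).
\item \(Lw\cap W=Sw\) for all \(w\in W\).
\item If \(K\in\mathcal K\) and \(S\cap K\leqslant_f Q\cap K\), then \(L\cap Q\cap K=S\cap K\). The same holds for \(R\).
\end{enumerate}
\end{lemma}

\begin{proof}
Each requirement passes to smaller subgroups containing \(S\), so we may arrange them one at a time and intersect the results.
Lemma~\ref{lem:scott} gives (L1).
For (L3), choose a finite index subgroup that contains \(R\) and misses a representative of each nontrivial coset of \(S\cap K\) in \(Q\cap K\), and argue symmetrically for \(R\).

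For (L2), it suffices to arrange that \(w'\notin Lw\) for each pair of distinct representatives \(w=w_i\) and \(w'=w_j\).
If \(w'\notin Qw\) or \(w'\notin Rw\), this is immediate from Proposition~\ref{prop:control}.
Otherwise \(w'=qw=rw\) with \(q\in Q\) and \(r\in R\), and \(q^{-1}r\in G_w\).
If we had \(q^{-1}r=q_1r_1\) with \(q_1\in Q_w\) and \(r_1\in R_w\), then \(qq_1=rr_1^{-1}\) would be an element of \(S\) taking \(w\) to \(w'\).
So \(q^{-1}r\notin Q_wR_w\), and by Lemma~\ref{lem:doublecoset} there is \(N\lhd_f G_w\) with \(q^{-1}r\notin Q_wNR_w\).

Proposition~\ref{prop:control} gives finite index subgroups \(M_1\geqslant Q\) and \(M_2\geqslant R\) of \(G\) with \((M_1)_w\leqslant Q_wN\) and \((M_2)_w\leqslant NR_w\).
If some \(g\in M_1\cap M_2\) took \(w\) to \(w'\), we would have
\[
q^{-1}r=(q^{-1}g)(g^{-1}r)\in(M_1)_w(M_2)_w\subseteq Q_wNR_w.
\]
Hence \(M_1\cap M_2\) is as required.
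\end{proof}

\begin{lemma}
\label{lem:M}
Let \(S\leqslant L'\leqslant_f L\).
There is \(M\) with \(Q\cap L'\leqslant M\leqslant_f L'\) such that \(Q'=Q\cap M'\) and \(R'=R\cap M'\) satisfy \textup{(G1)--(G3)} whenever \(Q\cap L'\leqslant M'\leqslant_f M\).
\end{lemma}

\begin{proof}
Whatever \(M\) and \(M'\) are, we will have \(Q'=Q\cap L'\), so this subgroup is already determined.
Fix \(w=w_i\).
An element of \(G\) that takes one edge at \(w\) to another fixes \(w\), since \(G\) preserves the set of group vertices.
Therefore \(Q'_w\) has finitely many orbits on \(Y(w)\), and \(R_w\) has finitely many orbits on \(Z(w)\).
By Lemma~\ref{lem:finite}, the set
\[
\Theta_i=\{h\in G_w\mid hZ(w)\text{ is \(n\)-close to }Y(w)\}
\]
is a finite union of double cosets \(Q'_wgR_w\).
By Lemma~\ref{lem:doublecoset} there is \(N\lhd_f G_w\) such that \(Q'_wNR_w\) misses each of these other than \(Q'_wR_w\).
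Proposition~\ref{prop:control} gives \(M_i\leqslant_f G\) containing \(Q'\) with \((M_i)_w\leqslant Q'_wN\).
Thus
\begin{equation}
\label{eq:theta}
M_i\cap\Theta_i\subseteq Q'_wR_w.
\end{equation}

Put \(M=L'\cap M_1\cap\dots\cap M_m\), and let \(M'\) and \(R'\) be as in the statement.
Then \(J=\langle Q',R'\rangle\leqslant M'\leqslant L\) and \(Q'\cap R'=S\).
So (G1) follows from (L1), and (G2) from (L2).
As \(S\) preserves \(Y\) and \(Z\) and lies in \(Q'\cap R'\), it is enough to check (G3) at each \(w=w_i\).
If \(h\in D_w\cap\Theta_i\), then \(h=qr\) with \(q\in Q'_w\) and \(r\in R_w\), by \eqref{eq:theta}.
Finally, \(r=q^{-1}h\in R\cap M'=R'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:L} and~\ref{lem:M} give a family of pairs as in (E) to which Proposition~\ref{prop:gluing} applies.
Let \(Q'\), \(R'\) be one of these pairs.
The undistorted subgraph \(J(Y\cup Z)\) has finitely many \(J\)-orbits of edges, so \(J\) is relatively quasiconvex by Lemma~\ref{lem:invariant}(b).

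Let \(P=G_v\) be a maximal parabolic subgroup with \(J\cap P\) infinite.
By Lemma~\ref{lem:invariant}(a), \(v=ux\) for some \(u\in J\) and \(x\in Y\cup Z\).
After adjusting \(u\), we may assume that
\[
x\in Y\setminus Q'W,\qquad x\in Z\setminus R'W,\qquad\text{or}\qquad x\in\{w_1,\dots,w_m\}.
\]
Put \(K=u^{-1}Pu=G_x\), so that \(J\cap P=uJ_xu^{-1}\).
In the first two cases, Proposition~\ref{prop:gluing}(b) gives (i) and (ii) respectively.

In the third case \(K\in\mathcal K\), and \(J_x=\langle Q'\cap K,R'\cap K\rangle\) by Proposition~\ref{prop:gluing}(c).
If \(S\cap K\) has finite index in \(R'\cap K\), then \(R'\cap K=S\cap K\) by (L3), so \(J_x=Q'\cap K\) and (i) holds.
If it has finite index in \(Q'\cap K\), then likewise \(Q'\cap K=S\cap K\) and (ii) holds.
If it has finite index in neither, then (iii) holds.

For the last part, suppose by symmetry that \(Q'\cap P\) is infinite.
Then \(v\in Y\) by Lemma~\ref{lem:invariant}(a).
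If \(v\notin Q'W\), then (i) holds with \(u=1\).
Otherwise \(v=uw_i\) with \(u\in Q'\), and we are in the third case above.
As \(u\in Q'\), it may be replaced by \(1\) in (i).
If \(R'\cap P\) is also infinite, then \(v\in Z\) too, so \(v\in W\) and we can choose \(u\in S\); it may then be replaced by \(1\) in (ii) as well.
The remaining possibility is that \(R'\cap P\) is finite and we obtained (ii) but not (i).
Then \(Q'\cap K=S\cap K\) has infinite index in \(R'\cap K\), which is situation (\(*\)).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:qc} and~\ref{thm:join}]
The first is part of Theorem~\ref{thm:main}.
For the second, put \(K=u^{-1}Pu\).
In cases (i) and (ii), \(J\cap K\) equals one of \(Q'\cap K\) and \(R'\cap K\) and contains the other, so it is their join.
In case (iii) there is nothing to prove.
\end{proof}

We finish by showing that the exception (\(*\)) cannot be avoided.

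\begin{example}
\label{ex:exception}
Let \(G=\langle a,b\mid[a,b]\rangle\ast\langle t\rangle\), which is hyperbolic relative to \(R=\langle a,b\rangle\cong\mathbb Z^2\).
All its finitely generated subgroups are separable \cite{Burns}.
The subgroup \(Q=\langle a,t\rangle\) is a retract of \(G\), hence is relatively quasiconvex \cite[Theorem 1.5]{Hruska}, and \(Q\cap R=\langle a\rangle\).
Take any \(Q'\leqslant_f Q\) and \(R'\leqslant_f R\).
They have almost compatible parabolics, because \(R\) meets every other maximal parabolic subgroup trivially.
So case (iii) never occurs.

Choose \(l\geq1\) with \(t^l\in Q'\), and let \(P=t^lRt^{-l}\).
Then \(Q'\cap P\) is infinite cyclic and \(R'\cap P\) is trivial, whereas \(\langle Q',R'\rangle\cap P\) contains \(t^lR't^{-l}\cong\mathbb Z^2\).
Hence neither (i) nor (ii) holds with \(u=1\).
\end{example}

\begin{remark}
The clause with \(u=1\) is used in \cite{Mineh} to show that subgroups with almost compatible parabolics have finite index subgroups whose intersections with each maximal parabolic subgroup are nested \cite[Corollary 1.4]{Mineh}.
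That result is unaffected.
Apply \cite[Proposition 3.3]{Mineh} to both \(Q\) and \(R\), so that their finite intersections with maximal parabolic subgroups become trivial.
Only those \(P\) with both \(Q'\cap P\) and \(R'\cap P\) infinite then need attention, and for these Theorem~\ref{thm:main} gives (i) or (ii) with \(u=1\).
\end{remark}

\end{document}
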